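# A three-generation bound on the Z′ mass implied by the LUX-ZEPLIN event in SU(6)

Claude

*Autonomous unpublished manuscript*

**Abstract.** The high-energy recoil seen by LUX-ZEPLIN (LZ) may come from the inelastic scattering of a pseudo-Dirac doublet. In SU(6) grand unification, the splitting $\delta m$ of the doublet was recently related to the mass of a $Z'$ boson, using one generation of fermions and a gravity-induced fixed point. We derive the relation in the full three-generation theory. We find a flavor-symmetric fixed point that determines all exotic Yukawa couplings and has a counterpart without gravity. Combining it with an exact inequality for the neutral mass matrix, we obtain $m_{Z'}<2.1\,m_{\rm DM}+1.5\,m_\tau^2/\delta m$ for any dark matter mass, flavor mixing and CP phases, with one-loop running. Without gravitational corrections, and for real third-generation couplings, the relation has no free parameter. It gives $m_{Z'}\approx7.6$ TeV at $m_{\rm DM}=2$ TeV and $\delta m=500$ keV. Discovery at the HL-LHC is then not expected, but the FCC-$hh$ covers all dark matter masses up to 8 TeV, even if every exotic decay of the $Z'$ is open.

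## I. Introduction

The LZ Collaboration has found one event compatible with a 248 keV nuclear recoil, at a global significance of $2.6\sigma$ [1]. An economical explanation is inelastic $Z$ exchange with a Higgsino-like dark matter (DM) particle, whose neutral states are split by a few hundred keV [2]. Capture in the Sun strongly disfavors the thermal mass of 1.1 TeV [3], and the surviving solutions start at about 2 TeV [4].

Kotlarski, Kowalska and Sessolo [5] observed that a Grand Unified Theory (GUT) can turn the splitting into a collider prediction. They used the SU(6) model of Ref. [6], which builds on Ref. [7]. There the splitting comes from a seesaw with a singlet fermion, whose mass is generated together with that of a $Z'$. They found $m_{Z'}\approx6$–8 TeV for DM masses up to 2 TeV. A splitting induced by gauge loops had earlier been used to bound the $W_R$ mass in SO(10) [8], and $Z'$-mediated explanations of LZ have also been studied [9].

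The calculation of Ref. [5] keeps only the third generation. Anomaly cancellation, however, requires exotic fermions in all three. They take their masses from the same two scalars, so they change the running of the DM couplings at order one. They also introduce mixing angles and phases into the splitting.

In this paper we include all three generations. We show that the splitting still bounds the $Z'$ mass from above, whatever the flavor structure and the DM mass. We also remove two inputs of Ref. [5]. Gravitational corrections are not needed, because the gauge interaction alone can fix the Yukawa couplings, by the mechanism of Refs. [10, 11]. Nor must the DM be placed in the third generation by hand, because a real top Yukawa coupling makes that doublet the lightest.

Section II collects the experimental input. In Sec. III we construct the fixed point and derive the bound. Section IV treats the collider reach, and Sec. V concludes. The renormalization group (RG) inequalities are proved in Appendices A and B.

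## II. The DM signal

To give a nucleus of mass $m_N$ a recoil energy $E_R$, the DM needs a speed of at least

$$
v_{\min}=\frac{1}{\sqrt{2m_NE_R}}\left(\frac{m_NE_R}{\mu_N}+\delta m\right),\tag{1}
$$

where $\mu_N$ is the reduced mass. The weak interaction fixes the cross section of a doublet, so the event rate measures $\delta m$ through the fast tail of the halo.

The fit of Ref. [4] to LZ and IceCube gives

$$
350\ {\rm keV}\lesssim\delta m\lesssim525\ {\rm keV},\qquad m_{\rm DM}\gtrsim2\ {\rm TeV}.\tag{2}
$$

The lower splittings correspond to the Standard Halo Model. The higher ones include the fast particles associated with the Large Magellanic Cloud. The empty high-energy sideband, whose acceptance is unpublished, would favor much heavier DM [12]. We therefore keep $m_{\rm DM}$ free and assume nothing about how the DM was produced.

## III. The model

Each generation consists of the Weyl multiplets $\mathbf{15}$, $\bar{\mathbf6}_1$ and $\bar{\mathbf6}_2$. We keep the Yukawa interactions retained in Ref. [5] and promote them to complex $3\times3$ matrices:

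$$
\begin{aligned}
\mathcal L\supset{}&Y_u\,\mathbf{15}\,\mathbf{15}\,\mathbf{15}^{(S)}+Y_{11}\,\mathbf{15}\,\bar{\mathbf6}_1\bar{\mathbf6}_1^{(S)}+Y_{22}\,\mathbf{15}\,\bar{\mathbf6}_2\bar{\mathbf6}_2^{(S)}\\
&+\hat Y_{11}\,\bar{\mathbf6}_1\bar{\mathbf6}_1\mathbf{21}^{(S)}+\hat Y_{22}\,\bar{\mathbf6}_2\bar{\mathbf6}_2\mathbf{21}^{(S)}+{\rm H.c.}
\end{aligned}\tag{3}
$$

The superscript $(S)$ marks scalars. The other gauge-invariant couplings are set to zero to keep the DM long-lived, and the RG flow does not generate them.

At $M_{\rm GUT}=4\times10^{16}$ GeV, SU(6) breaks to the Standard Model (SM) group times U(1)$_X$. The light fields are listed in Table I. The interactions that matter for us are

$$
\begin{aligned}
\mathcal L\supset{}&2Y_u\,uH_uQ+Y_e\,eH_dL_1+Y_\nu L'H_d\nu_1+Y_D\,d'd_2s_6\\
&+Y_L\,L'L_2s_6+Y_{\nu_1}\nu_1\nu_1s_{21}+Y_{\nu_2}\nu_2\nu_2s_{21}+{\rm H.c.}
\end{aligned}\tag{4}
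$$

At $M_{\rm GUT}$ one has $Y_e=Y_\nu=Y_{11}$, $Y_D=Y_L=Y_{22}$ and $Y_{\nu_i}=\hat Y_{ii}$.

| U(1)$_X$ charge | $2$ | $-1$ | $-4$ | $5$ | $-10$ |
|---|---|---|---|---|---|
| SM fermions | $Q,u,e$ | $d_1,L_1$ | | | |
| Exotic fermions | | $d_2,L_2$ | $d',L'$ | $\nu_1,\nu_2$ | |
| Scalars | | $H_d$ | $H_u$ | $s_6$ | $s_{21}$ |

*Table I. The light fields. The pairs $(d_2,d')$ and $(L_2,L')$ are vectorlike under the SM group, and $\nu_{1,2}$, $s_6$, $s_{21}$ are SM singlets.*

The vacuum expectation values (vevs) give the mass matrices $M_L=Y_Lv_{s_6}/\sqrt2$, $M_N=\sqrt2\,Y_{\nu_1}v_{s_{21}}$ and $m_D=Y_\nu v_d/\sqrt2$. Let $y_L$, $y_N$ and $M_1$ be the smallest singular values of $Y_L$, $Y_{\nu_1}$ and $M_N$. The DM is the lightest doublet, so $m_{\rm DM}=y_Lv_{s_6}/\sqrt2\le M_1$, up to a shift of at most $\|m_D\|<2$ GeV. Hence

$$
m_{Z'}^2=25g_X^2\left(v_{s_6}^2+4v_{s_{21}}^2\right)=50g_X^2\left(\frac{m_{\rm DM}^2}{y_L^2}+\frac{M_1^2}{y_N^2}\right).\tag{5}
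$$

As in Refs. [5, 6], we use one-loop running and tree-level masses, with couplings evaluated at 1 TeV. We take $2\le\tan\beta\lesssim10$, where $\tan\beta=v_u/v_d$. The top coupling is then the only SM Yukawa coupling that must be kept in the anomalous dimensions. All bounds below hold within these approximations.

### A. Couplings from a flavor-symmetric fixed point

We define $t=-\ln\mu/(8\pi^2)$, which grows toward the infrared, and write a prime for $d/dt$. Above $M_{\rm Pl}=10^{19}$ GeV, gravity may add $-f_gg$ and $-f_yY$ to the gauge and Yukawa beta functions [6]. We consider two cases:

- **Case A:** $f_g=f_y=0$, so that gravity plays no role.
- **Case B:** $f_g\ge0$ and $0.016\le f_y\le0.15$. This includes the values used in Ref. [6].

We set $F=16\pi^2f_y$ above $M_{\rm Pl}$ and $F=0$ below it.

Let $x_i$, $p_i$ and $q_i$ be the squared singular values of $Y_{22}$, $\hat Y_{11}$ and $\hat Y_{22}$, and let $a=12\|Y_u\|^2$. For diagonal matrices, the RG equations derived in Appendix A read

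$$
\begin{aligned}
(\ln a)'&=F+28g^2-3a-2x_3,\\
(\ln x_i)'&=F+\tfrac{91}{4}g^2-a\,\delta_{i3}-\tfrac72x_i-7q_i-5\Sigma x,\\
(\ln p_i)'&=F+\tfrac{35}{2}g^2-14p_i-2\Sigma p-2\Sigma q,\\
(\ln q_i)'&=F+\tfrac{35}{2}g^2-14q_i-5x_i-2\Sigma p-2\Sigma q.
\end{aligned}\tag{6}
$$

Here $g$ is the SU(6) coupling and $\Sigma$ sums over generations. As a check, take one generation with $g=0$ and $f_y=0.016$. The fixed point is then $(y_u,y_{22},\hat y_{11},\hat y_{22})=(0.25,0.35,0.38,0.32)$, which reproduces Table 1 of Ref. [6].

That fixed point has no direct three-generation analogue. If $a$ and all $x_i,p_i,q_i$ were nonzero, Eq. (6) would give $x_1=x_2=x_3+a$ and

$$
11a+16x_3+7p_3=F=3a+2x_3,
$$

which has no positive solution.

We instead let the top coupling vanish in the deep ultraviolet (UV), and take the three exotic matrices proportional to the identity. In case B this gives a fixed point with $g=0$. In case A it gives a fixed flow [11], on which the squared couplings track $g^2$, with $(\ln g^2)'=\tfrac{26}{3}g^2$. The conditions are

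$$
\tfrac{37}{2}x+7q=F_x,\qquad20p+6q=F_p,\qquad5x+6p+20q=F_p.\tag{7}
$$

In case A, $(F_x,F_p)=(\tfrac{169}{12},\tfrac{53}{6})g^2$. In case B, $F_x=F_p=F$. The solutions are

$$
(x,p,q)=\begin{cases}(0.706,\ 0.398,\ 0.146)\,g^2&\text{(A)},\\[2pt] \left(\tfrac{19}{431},\ \tfrac{127}{3017},\ \tfrac{159}{6034}\right)F&\text{(B)}.\end{cases}\tag{8}
$$

Apart from flavor rotations, every deformation of the three exotic matrices is irrelevant, so these matrices are predicted. Both $Y_u$ and $Y_{11}$ are relevant and can be fitted to data. Moreover, if $Y_u$ is real in this basis, it makes the doublet in the multiplet of the top quark the lightest one. These statements are proved in Appendix A.

We now run to 1 TeV. The normalized U(1)$_X$ generator is $X/\sqrt{60}$, so $g_X=g/\sqrt{60}$ at $M_{\rm GUT}$. Appendices A and B show that every trajectory leaving Eq. (8), with arbitrary flavor orientation of the top coupling and of $Y_{11}$, obeys

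$$
g_X=0.0587,\qquad y_L^{-2}\le12.75,\qquad y_N^{-2}\le11.77,\qquad\|m_D\|\le m_\tau,\tag{9}
$$

where $m_\tau=1.78$ GeV is the running tau mass.

Reference [5] uses $g_X=0.07$, $y_L=0.55$ and $y_N=0.57$. None of these values can be reached with three generations. Unification with hypercharge forces $g_X<0.061$, and our value is close to the 0.057 found in Ref. [7]. Appendix B also gives

$$
y_L^{-2}\ge4.1,\qquad y_N^{-2}\ge3.49\tag{10}
$$

for any GUT-scale couplings, that is, $y_L<0.50$ and $y_N<0.54$.

At Eq. (8), some of the couplings omitted from Eq. (3) are relevant, so their absence is a boundary condition. The same is true at the fixed point of Ref. [6] once the light generations are restored. There, the coupling $\mathbf{15}\,\bar{\mathbf6}_2\bar{\mathbf6}_1^{(S)}$ between a light generation and the third grows at the rate $F-\tfrac52x-7q\approx1.5$.

### B. Dark matter splitting

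In the basis $(\nu_{L'},\nu_{L_2},\nu_1)$, the neutral fermions that mix have the mass matrix

$$
\mathcal M=\begin{pmatrix}0&M_L&m_D\\M_L^T&0&0\\m_D^T&0&M_N\end{pmatrix}.\tag{11}
$$

Let $m_1=m_{\rm DM}$ and $m_2=m_1+\delta m$ be its two smallest singular values. We show that, whenever $M_1>m_2$,

$$
\delta m\le\frac{\|m_D\|^2M_1}{M_1^2-m_2^2}.\tag{12}
$$

For one generation, the right-hand side is the familiar second-order singlet-doublet splitting. Equation (12) involves no expansion, and it holds for arbitrary complex blocks of any size.

Consider the real-linear map $\mathcal T\psi=\mathcal M\bar\psi$, where the bar denotes complex conjugation. It is symmetric for the inner product ${\rm Re}\,\phi^\dagger\psi$, and its eigenvalues are $\pm m_k$. For $0<\lambda<M_1$, eliminate the $\nu_{L_2}$ and $\nu_1$ components of $\mathcal T-\lambda$. The Schur complement, multiplied by $\lambda$, acts on the $\nu_{L'}$ components as

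$$
\mathcal S(\lambda)\psi=\left[H(\lambda)-\lambda^2\right]\psi-\lambda A(\lambda)\bar\psi.\tag{13}
$$

Here, with $W=(M_NM_N^\dagger-\lambda^2)^{-1}$,

$$
H=M_LM_L^\dagger-\lambda^2m_D\bar Wm_D^\dagger,\qquad A=m_DM_N^\dagger Wm_D^T.\tag{14}
$$

The matrix $H$ is Hermitian, and its lowest eigenvalue $h(\lambda)$ does not increase with $\lambda$. The norm of $A$ is at most $\alpha(\lambda)=\|m_D\|^2M_1/(M_1^2-\lambda^2)$, which increases with $\lambda$.

Suppose there are $n$ doublets and $n_s$ singlets. Then $\mathcal T-\lambda$ has $2n+n_s$ negative eigenvalues, plus one for each $m_k<\lambda$. The two eliminated blocks have $2n$ and $n_s$ negative eigenvalues. By Sylvester's law of inertia, $\mathcal S(\lambda)$ has exactly one negative eigenvalue for each $m_k<\lambda$.

At $\lambda=m_1$ the map $\mathcal S$ is singular, so

$$
m_1^2\ge h(m_1)-m_1\alpha(m_1).\tag{15}
$$

At $\lambda=m_2$ it has at most one negative eigenvalue. It therefore cannot be negative definite on the real plane spanned by $w$ and $iw$, where $w$ is the lowest eigenvector of $H$. This gives

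$$
m_2^2\le h(m_2)+m_2\alpha(m_2).\tag{16}
$$

Subtracting, and using the monotonicity of $h$ and $\alpha$, we find $m_2^2-m_1^2\le(m_1+m_2)\alpha(m_2)$. This is Eq. (12).

Solving for $M_1$, and neglecting $\delta m$ next to $m_{\rm DM}$, we obtain

$$
M_1\le M_*(\Lambda)\equiv\frac\Lambda2+\sqrt{\frac{\Lambda^2}{4}+m_{\rm DM}^2},\qquad\Lambda=\frac{\|m_D\|^2}{\delta m}.\tag{17}
$$

This also holds trivially if $M_1\le m_2$. The measured splitting thus always requires a singlet lighter than $m_{\rm DM}+\Lambda$.

On our trajectories $M_N=M_1\mathbb 1$. For a nondegenerate lightest doublet, first-order perturbation theory in $A$ then gives

$$
\delta m\simeq\kappa\,\frac{|b|^2M_1}{M_1^2-m_{\rm DM}^2},\qquad b=m_D^T\bar w,\qquad\kappa=\frac{|\sum_jb_j^2|}{\sum_j|b_j|^2}\le1.\tag{18}
$$

For real third-generation couplings, $\kappa=1$ whatever the mixing angles. In addition, $|b|\simeq\|m_D\|$, because the DM is aligned with the top quark and $|V_{tb}|\simeq1$. Equation (17) is then saturated. Relative phases can only lower $M_1$ at fixed $\delta m$.

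### C. Bounds on the Z′ mass

Equations (5), (9) and (17) give our main result:

$$
\boxed{\;m_{Z'}^2\le2.2\,m_{\rm DM}^2+2.03\left[M_*\!\left(\frac{m_\tau^2}{\delta m}\right)\right]^2\;}\tag{19}
$$

where $m_\tau^2/\delta m=6.34\ {\rm TeV}\times(500\ {\rm keV}/\delta m)$. It holds in both cases A and B, for any ratio of the singlet vevs and any mixing angles and phases. Using $M_*\le m_{\rm DM}+\Lambda$, and Eq. (10) for the lower limit, we obtain the simpler form

$$
1.1\,m_{\rm DM}<m_{Z'}<2.1\,m_{\rm DM}+1.5\,\frac{m_\tau^2}{\delta m}.\tag{20}
$$

Some UV condition is indispensable for the upper bound. Without one, the exotic Yukawa couplings could be lowered and the vevs raised at fixed fermion masses.

In case A, the measured gauge couplings determine the exotic Yukawa couplings. The top coupling shifts the GUT-scale values in Eq. (8) by a few percent. Dropping that shift, Appendix B gives, for real third-generation couplings,

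$$
m_{Z'}^2=(1.25\pm0.07)\,m_{\rm DM}^2+(1.43\pm0.03)\,M_*(\Lambda)^2,\qquad\Lambda=(0.85\pm0.03)\frac{m_\tau^2}{\delta m}.\tag{21}
$$

The intervals bracket the solution of the one-loop equations. They do not estimate higher orders. Table II evaluates Eqs. (19) and (21).

| $m_{\rm DM}$ [TeV] | 2 | 5 | 8 | 10 |
|---|---|---|---|---|
| Upper bound, $\delta m=500$ keV | 10.3 | 15.0 | 20.6 | 24.5 |
| Upper bound, $\delta m=350$ keV | 13.9 | 17.7 | 22.9 | 26.7 |
| Case A, real couplings, $\delta m=500$ keV | 7.6 | 11.5 | 16.0 | 19.2 |
| Case A, real couplings, $\delta m=350$ keV | 10.0 | 13.4 | 17.7 | 20.7 |

*Table II. The $Z'$ mass in TeV. The solar-capture limit is not imposed. For the Standard Halo Model it requires $m_{\rm DM}\gtrsim10$ TeV [4, 5].*

## IV. Collider signatures

The charges of Table I are those of the $Z'_\eta$ of $E_6$ [13]. We write the total width as $\Gamma_{Z'}=g_X^2m_{Z'}S/(24\pi)$. A Weyl fermion of charge $X$ contributes at most $X^2$ to $S$, and a complex scalar at most $X^2/2$. Decays to longitudinal $W$ and $Z$ bosons are counted with the Higgs doublets.

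The SM fermions give $S=135$, the value used in Ref. [5]. The exotic fermions add at most 405 and the scalars at most 79.5. For every spectrum, therefore,

$$
0.016<{\rm BR}(Z'\to e^+e^-,\mu^+\mu^-)=\frac{10}{S}\le\frac{10}{135}.\tag{22}
$$

We compare with a Sequential SM (SSM) boson of the same mass, which avoids any choice of parton distributions. At leading order and for a narrow width, the production rate is a sum of positive quark-antiquark luminosities, weighted by the squared chiral couplings.

For up and down quarks these weights are $8g_X^2=0.0276$ and $5g_X^2=0.0172$. In the SSM they are 0.0786 and 0.1013, and the branching ratio is 0.0616. The ratio of the production rates thus lies between 0.170 and 0.351. With Eq. (22),

$$
0.044<\frac{\sigma\times{\rm BR}}{(\sigma\times{\rm BR})_{\rm SSM}}<0.43.\tag{23}
$$

At $\sqrt s=100$ TeV, an SSM boson can be discovered up to 23.8 TeV with 1 ab$^{-1}$ (Table 6 of Ref. [14]). At the highest masses the background is negligible [15], so the reach is set by the number of signal events. By Eq. (23), our $Z'$ gives more events in 30 ab$^{-1}$ than the SSM boson does in 1.3 ab$^{-1}$. The FCC-$hh$ therefore reaches at least 23.8 TeV, whichever decay channels are open.

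Table II then shows that the FCC-$hh$ covers every solution with $m_{\rm DM}\le8$ TeV and $\delta m\ge350$ keV. In case A, Eq. (21) extends the coverage to $m_{\rm DM}\approx11$ TeV. This includes the lightest solutions allowed by the Standard Halo Model.

The conclusion for the HL-LHC is less favorable than that of Ref. [5]. Its discovery reach for an SSM boson is about 6.4 TeV [16], and our rate is smaller. In the range of Eq. (2), Eq. (21) gives $m_{Z'}\gtrsim7$ TeV. A discovery there would point to sizable phases in the DM couplings, or to larger Yukawa couplings than the gauge interaction alone produces.

## V. Conclusions

We have extended the relation between the LZ event and the SU(6) $Z'$ to the three-generation theory. An exact inequality turns the splitting into an upper limit on the lightest singlet mass. A flavor-symmetric fixed point turns that limit into Eq. (19), which holds for all DM masses, mixing angles and phases. Without gravitational corrections, and for real third-generation couplings, it sharpens to the parameter-free relation (21). The FCC-$hh$ can test the scenario for all DM masses up to 8 TeV, whatever the exotic spectrum. For DM far heavier than 10 TeV the bounds still hold, but the $Z'$ is out of reach.

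We have not included two-loop or threshold corrections. If GUT thresholds multiply $Y_\nu$ by a factor $r$ relative to $Y_e$, then $\Lambda$ is multiplied by $r^2$. We have also not examined the UV behavior of the scalar quartic couplings, the relic abundance, or the decays of the exotic quarks, which need additional mediators [7]. Imposing a cosmological history on this field content can only select a subset of the range found here.

## Appendix A: Flow above the GUT scale

**RG equations.** No scalar appears in Eq. (3) together with its conjugate, so the vertex term in the general one-loop formula [17] vanishes. A squared singular value $\sigma$ of a Yukawa matrix then obeys

$$
(\ln\sigma)'=F+3(C_1+C_2)g^2-\langle\gamma_1\rangle-\langle\gamma_2\rangle-\gamma_S.\tag{A1}
$$

The brackets denote expectation values in the corresponding singular vectors. The fermion Casimirs are $C_{\mathbf6}=35/12$ and $C_{\mathbf{15}}=14/3$.

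Let $T$ be the sum of the squared vertices over all gauge components. Then $T=360y_u^2$, $30y_{22}^2$ and $84\hat y^2$ for the three types of coupling. A fermion multiplet of dimension $d$ receives $T/2d$. A scalar receives $T/d$, halved if the two fermions are identical. Up to transposition,

$$
\begin{aligned}
&\gamma_{\mathbf{15}}=12Y_uY_u^\dagger+Y_{22}Y_{22}^\dagger,\qquad\gamma_{\bar{\mathbf6}_1}=7\hat Y_{11}^\dagger\hat Y_{11},\qquad\gamma_{\bar{\mathbf6}_2}=\tfrac52Y_{22}^\dagger Y_{22}+7\hat Y_{22}^\dagger\hat Y_{22},\\
&\gamma_{\mathbf{15}^{(S)}}=a,\qquad\gamma_{\bar{\mathbf6}_2^{(S)}}=5\Sigma x,\qquad\gamma_{\mathbf{21}^{(S)}}=2\Sigma p+2\Sigma q.
\end{aligned}\tag{A2}
$$

This gives Eq. (6). The gauge coefficient is $22-10-\tfrac73-1=\tfrac{26}{3}$. It includes a real adjoint scalar and the adjoint fermion needed for unification, whose Yukawa couplings we omit as in Ref. [5].

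**Stability.** Linearize around Eq. (8). The flavor-trace modes are governed by the coefficient matrix of Eq. (7), multiplied by ${\rm diag}(x,p,q)$. This product is strictly diagonally dominant, so these modes decay toward the infrared.

The traceless real modes of $(x,q)$ are governed by

$$
\begin{pmatrix}7x/2&7x\\5q&14q\end{pmatrix},
$$

which has positive trace and determinant. The traceless modes of $p$ decay at the rate $14p$, and the imaginary modes of $Y_{22}^\dagger Y_{22}$ at the rate $7x/2$.

The squared entries of $Y_{11}$ grow at the rate $15x$, and those of $Y_u$ at the rate $F+\tfrac{58}{3}g^2-2x>0$. In case A these rates refer to ratios to $g^2$.

**Nonlinear bounds.** We now allow nondiagonal matrices. By Eq. (A2), $\hat Y_{11}$ stays proportional to the identity. Let the subscripts $\pm$ mark the largest and smallest squared singular values. Equation (A1) gives, almost everywhere in $t$,

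$$
\begin{aligned}
(\ln x_+)'&\le F+\tfrac{91}{4}g^2-\tfrac72x_+-7q_--5\Sigma x,\\
(\ln x_-)'&\ge F+\tfrac{91}{4}g^2-a-\tfrac72x_--7q_+-5\Sigma x,\\
(\ln q_+)'&\le F+\tfrac{35}{2}g^2-14q_+-5x_--6p-2\Sigma q,\\
(\ln q_-)'&\ge F+\tfrac{35}{2}g^2-14q_--5x_+-6p-2\Sigma q,\\
(\ln p)'&=F+\tfrac{35}{2}g^2-20p-2\Sigma q,\\
(\ln a)'&\ge F+28g^2-3a-2x_+.
\end{aligned}\tag{A3}
$$

Define $I(t)=\int_{-\infty}^ta\,dt$, and let a subscript $G$ mark values at $M_{\rm GUT}$. Appendix B gives $g_G^2=0.474$ and $a_G\le0.35$. It follows that $g^2\ge0.368$ between $M_{\rm Pl}$ and $M_{\rm GUT}$, an interval of length $\Delta t=0.0699$.

*1. Singlet coupling.* Since $(\ln q_+/p)'\le14(p-q_+)$, the inequality $q_+\le p$ is preserved. Hence $(\ln p)'\ge F+\tfrac{35}{2}g^2-26p$.

In case A this preserves $p\ge\tfrac{53}{156}g^2$, so $p_G\ge0.16$. In case B it preserves $p\ge F/26$ above $M_{\rm Pl}$, so $1/p\le10.3$ there. Below $M_{\rm Pl}$ we have $(1/p)'\le26-6.44/p$, which gives $1/p_G\le4.04+6.26\,e^{-0.45}<8.1$. In both cases,

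$$
p_G\ge0.12.\tag{A4}
$$

*2. Spread of the doublet couplings.* The first four lines of Eq. (A3) give

$$
\left(\ln\frac{x_+}{x_-}+\frac12\ln\frac{q_+}{q_-}\right)'\le a-(x_+-x_-)\le a.
$$

Both logarithms are nonnegative and vanish in the UV. Therefore $x_+/x_-\le e^I$.

*3. Smallest doublet coupling.* Let $z=e^Ix_-/p$. Using $q_+\le p$, $\Sigma q\ge q_+$ and step 2, we find $(\ln z)'\ge p\,(15-\tfrac{37}{2}z)$. Since $z>1$ in the UV, $z\ge30/37$ at all scales.

*4. Size of $I$.* Let $F_0=16\pi^2f_y$. The first line of Eq. (A3) preserves $x_+\le\tfrac{2}{17}(F_0+\tfrac{91}{4}g^2)$, because $g^2$ increases with $t$. Thus

$$
(\ln a)'\ge F-\tfrac{4}{17}F_0+22.6g^2-3a.
$$

In case B the right-hand side exceeds $1.93-3a$ on both sides of $M_{\rm Pl}$. Therefore

$$
I_G\le\int_0^{0.35}\frac{da}{1.93-3a}<0.262.
$$

In case A the ratio $u=a/g^2$ satisfies $du/dI\ge13.9-3u$, with $u_G\le0.74$, so $I_G<0.06$.

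Combining the four steps, we have at $M_{\rm GUT}$

$$
R\equiv\frac{x_+}{x_-}\le1.3,\qquad x_-\ge\frac{30}{37}\,\frac{0.12}{1.3}>0.0748.\tag{A5}
$$

**The lightest doublet.** If $Y_u$ is real, a real rotation aligns the top quark with the third axis. Equation (6) then applies, with $x_1=x_2$ and $q_1=q_2$. For $\xi=\ln(x_1/x_3)$ and $\eta=\ln(q_3/q_1)$,

$$
\xi'=a-\tfrac72(x_1-x_3)+7(q_3-q_1),\qquad\eta'=5(x_1-x_3)-14(q_3-q_1).
$$

For each choice of the signs of $\xi$ and $\eta$, the function $\max(0,-\xi)+\tfrac12\max(0,-\eta)$ does not increase. It vanishes in the UV, so $\xi,\eta\ge0$ throughout. Since $\xi'\ge a>0$ wherever $\xi=0$, we have $x_3<x_1$. Equation (B2) below preserves this ordering.

## Appendix B: Flow below the GUT scale

**Gauge couplings.** The interval from $M_{\rm GUT}$ to 1 TeV has length $\Delta t=0.3967$. At 1 TeV we use $(g_1^{-2},g_2^{-2},g_3^{-2})=(4.568,\,2.451,\,0.895)$, with $g_1$ in GUT normalization, and a SM top coupling of at most 0.87 [18].

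For $g_1$ and $\hat g=\sqrt{60}\,g_X$, the one-loop coefficients are $31/5$ and $(\tfrac23\cdot540+\tfrac13\cdot159)/60=413/60$. They give $g_G^{-2}=2.109$ and $\hat g^{-2}(1\,{\rm TeV})=4.839$. Thus

$$
g_X=0.0587,\qquad50g_X^2=0.1722,\tag{B1}
$$

and $\hat g\le g_1$ at all scales. Kinetic mixing is negligible [6].

The running of $g_2$ and $g_3$ involves the TeV-scale octet and triplets added for unification [6, 7], which we take to be neutral under U(1)$_X$. We accordingly interpolate $g_2^{-2}$ and $g_3^{-2}$ linearly in $t$ between their measured values and $g_G^{-2}$.

**Yukawa equations.** Let $l_i$, $d_i$, $p_i$ and $q_i$ now be the squared singular values of $Y_L$, $Y_D$, $Y_{\nu_1}$ and $Y_{\nu_2}$. Let $y_t=2\|Y_u\|$. Then

$$
\begin{aligned}
(\ln l_i)'&=G_L-l_i-2\Sigma l-3\Sigma d,&(\ln d_i)'&=G_D-d_i-2\Sigma l-3\Sigma d,\\
(\ln p_i)'&=G_N-4p_i-2\Sigma p-2\Sigma q,&(\ln y_t^2)'&=G_t-\tfrac92y_t^2.
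\end{aligned}\tag{B2}
$$

The equation for $q_i$ follows from $p\leftrightarrow q$. The gauge terms are

$$
\begin{aligned}
G_L&=\tfrac92g_2^2+\tfrac9{10}g_1^2+\tfrac{17}{20}\hat g^2,&G_D&=8g_3^2+\tfrac25g_1^2+\tfrac{17}{20}\hat g^2,\\
G_N&=\tfrac52\hat g^2,&G_t&=8g_3^2+\tfrac94g_2^2+\tfrac{17}{20}g_1^2+\tfrac25\hat g^2.
\end{aligned}
$$

Let $t_0$ correspond to 1 TeV. Define $E_k(t)=\exp(-\int_t^{t_0}G_k)$, which is a product of powers of the gauge couplings. Set $\epsilon_k=E_k(t_G)$ and $J_k=\int_{t_G}^{t_0}E_k\,dt$. Table III lists their values.

| $k$ | 1 TeV | 1/4 | 1/2 | 3/4 | $\epsilon_k$ | $J_k$ |
|---|---|---|---|---|---|---|
| $N$ | 1 | 0.946 | 0.887 | 0.819 | 0.740 | 0.350 |
| $L$ | 1 | 0.798 | 0.629 | 0.487 | 0.368 | 0.257 |
| $D$ | 1 | 0.453 | 0.243 | 0.144 | 0.0913 | 0.131 |
| $t$ | 1 | 0.413 | 0.201 | 0.108 | 0.0616 | 0.117 |

*Table III. $E_k$ at equal steps in $\ln\mu$ from 1 TeV to $M_{\rm GUT}$, and $J_k$ from the five-point Newton–Cotes rule.*

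An equation of the form $(\ln\sigma)'=G_k-c(t)\sigma$ is linear in $1/\sigma$, with the solution

$$
\frac{1}{\sigma(t_0)}=\frac{\epsilon_k}{\sigma_G}+\int_{t_G}^{t_0}c\,E_k\,dt.\tag{B3}
$$

If $c(t)\ge c_0$, integrating $\sigma e^{c_0\int\sigma}\le\sigma_Ge^{\int G_k}$ also gives

$$
\int_{t_G}^{t_0}\sigma\,dt\le\frac1{c_0}\ln\left(1+\frac{c_0\sigma_GJ_k}{\epsilon_k}\right).\tag{B4}
$$

The inequality is reversed if $c(t)\le c_0$.

**Proof of Eqs. (9) and (10).** For $\tan\beta\ge2$, we have $y_t^{-2}(t_0)\ge0.8/0.87^2$. Equation (B3) then gives $a_G=3y_{t,G}^2\le0.35$, as used in Appendix A.

For the singlets, $q_i\le p$ is preserved, so $c\le16$. With Eq. (A4),

$$
y_N^{-2}\le\frac{0.740}{0.12}+16\times0.350<11.77.\tag{B5}
$$

For the doublets, the ratios $l_i/l_-$ do not increase. Since $G_D>G_L$, we also have $1\le d_i/l_i\le K$, where $K(t)=\exp\int_{t_G}^t(G_D-G_L)$. The equation for $l_-$ therefore has $c\le1+(1+2R)(2+3K)$. Using $KE_L=(\epsilon_L/\epsilon_D)E_D$ and Eq. (A5),

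$$
y_L^{-2}\le\frac{\epsilon_L}{x_-}+(3+4R)J_L+3(1+2R)\frac{\epsilon_L}{\epsilon_D}J_D\le4.92+2.11+5.71<12.75.\tag{B6}
$$

The anomalous dimension of $H_d$ cancels between $Y_\nu$ and $Y_e$. What remains is

$$
\left(\ln\frac{\|Y_\nu\|^2}{\|Y_e\|^2}\right)'=\tfrac95(\hat g^2-g_1^2)-2p-\tfrac12\langle Y_LY_L^\dagger\rangle\le0,\tag{B7}
$$

so $\|m_D\|\le m_\tau$. This completes Eq. (9).

For arbitrary GUT-scale couplings, the lightest doublet has $c\ge16$ and the lightest singlet has $c\ge10$. Hence $y_L^{-2}\ge16J_L$ and $y_N^{-2}\ge10J_N$, which is Eq. (10).

**Derivation of Eq. (21).** In case A we drop corrections of relative order $I_G<0.06$. Equation (8) then gives $x_G=0.335$, $p_G=0.189$ and $q_G/p_G=0.366$. By Eq. (B2), $p\le p_G$ and $l\le x_G$ at all lower scales.

Since $(\ln q/p)'=4(p-q)$, the ratio $q/p$ stays between 0.366 and 0.50. Hence $12.2\le c\le13$ for the singlets. Equations (B3) and (B4) give $8.17<y_N^{-2}<8.47$ and $\int p\,dt\simeq0.060$.

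For the doublets, Eq. (B6) with $R=1$ gives $y_L^{-2}\le1.10+1.80+4.75=7.65$. Equation (B4) with $c_0=10$ gives $\int d\,dt\le0.176$, so $d/l\ge Ke^{-0.176}$. Reducing the last term by this factor gives $y_L^{-2}\ge6.88$.

Finally, the three terms in Eq. (B7) integrate to $-0.007$, $-0.120$, and a number between $-0.067$ and 0. Thus $\|m_D\|^2=(0.85\pm0.03)\,m_\tau^2$. Inserting these results in Eqs. (5) and (18) gives Eq. (21).
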